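\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem{setup}[thm]{Setup}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\reg}{\mathrm{reg}}

\title[Bigness of the anti-canonical divisor]{Pseudo-effective tangent sheaves and\\ bigness of the anti-canonical divisor}
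\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matsumura and Zhong ask whether a rationally connected manifold with pseudo-effective tangent bundle has big anti-canonical divisor. We prove this, in every dimension, for manifolds connected by minimal rational curves that are not dual defective. We also prove that bigness lifts along arbitrary towers of $\PP^1$-fibrations, and along Mori fiber spaces whose fibers are not dual defective. Both results follow from a theorem on divisors in the cotangent bundle that are covered by rational curves. The dual defective case of the problem remains open.
\end{abstract}

\maketitle

\section{Introduction}

The structure theorem of Demailly, Peternell and Schneider \cite{DPS94} for compact K\"ahler manifolds with nef tangent bundle has two parts. The first says that a finite \'etale cover fibers smoothly over a torus. The second says that the fibers are Fano. The first part has been extended to pseudo-effective tangent sheaves, with rationally connected fibers, in \cite{HIM22,MQ26} for manifolds and in \cite{MZ26a} for singular varieties. This paper concerns the second part. We work over $\C$ and use the following notion, which agrees with the metric one by \cite[Proposition 2.4]{Mat23}.

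\begin{defn}\label{def-psef}
The tangent sheaf of a normal projective variety $X$ is \emph{pseudo-effective} if there is an ample line bundle $A$ such that $\Sym^{[k]}T_X\otimes A$ is generically globally generated for every $k\geq 1$.
\end{defn}

A rationally connected manifold with this property need not be of Fano type or almost homogeneous \cite{MZ26b}. The expected replacement for the Fano condition is the following.

\begin{prob}[{\cite[Problem 1.3 (2)]{MZ26a}}]\label{prob-big}
Is $-K_X$ big for every rationally connected projective manifold $X$ whose tangent bundle is pseudo-effective?
\end{prob}

The answer is known to be affirmative when $T_X$ is nef \cite{DPS94} and when $X$ is almost homogeneous \cite{FZ13}. The first proof uses inequalities for the Chern numbers of nef bundles, and the second uses the group action. Neither is available in general. We use instead the rational curves in the cotangent bundle.

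\begin{defn}\label{def-family}
A \emph{family} on a normal projective variety $X$ is an irreducible component $\HH$ of the space of non-constant morphisms $u\colon\PP^1\to X_{\reg}$ such that $u^*T_X$ is nef. It is \emph{minimal} if its degree with respect to some ample divisor is the smallest among all families. We write $\mathcal S_\HH\subset T_X$ for the saturated subsheaf spanned by the tangent directions of its general members.

Each section of $u^*\Omega_X$ lifts $u$ to the total space $T^*X_{\reg}$. Let $D_\HH$ be the closure of the union of all lifts of the general members of $\HH$. This is an irreducible variety. We call $\HH$ \emph{non-defective} if $D_\HH$ is a divisor in $T^*X_{\reg}$.
\end{defn}

For a minimal family on a manifold, $D_\HH$ is the cone over the total dual variety of minimal rational tangents \cite{OSW16,HLS22}. In that case, non-defectivity means that the projective dual of the variety of minimal rational tangents at a general point is a hypersurface. Every family of anti-canonical degree two is non-defective, and so is the family of lines on a smooth quadric. The lines on $\PP^d$, $d\geq2$, form a defective family.

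Our first result answers Problem \ref{prob-big} when non-defective minimal curves connect $X$.

\begin{thm}\label{thm-chain}
Let $X$ be a projective manifold with pseudo-effective tangent bundle. Suppose that there are minimal non-defective families $\HH_1,\dots,\HH_q$ such that the sheaves $\mathcal S_{\HH_i}$ generate $T_X$ under Lie brackets at a general point. Then $-K_X$ is big.
\end{thm}

\begin{cor}\label{cor-two}
Let $X$ be a rationally connected projective manifold of Picard number two with pseudo-effective tangent bundle. If $X$ carries a minimal non-defective family, then $-K_X$ is big.
\end{cor}

By \cite[Theorem 1.1]{Mat23}, the minimal model program decomposes a klt variety with pseudo-effective tangent sheaf into Fano varieties and a quasi-\'etale quotient of an abelian variety. One would therefore like to lift bigness along a Fano contraction. This is not formal: $-K_X$ need not be big for a conic bundle over $\PP^m$.

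Let $f\colon X\to Y$ be a fibration (a surjective morphism with connected fibers) of normal $\Q$-factorial projective varieties. We call $f$ \emph{non-defective} if one of the following holds:
\begin{itemize}
\item[(i)] $f$ is birational;
\item[(ii)] the general fiber of $f$ is $\PP^1$;
\item[(iii)] $X$ is klt, $f$ is a Mori fiber space, and a very general fiber carries a non-defective family.
\end{itemize}
In (ii), there is no condition on the singular fibers. Case (iii) includes the Mori fiber spaces whose general fiber is a smooth quadric, or a smooth del Pezzo surface other than $\PP^2$.

\begin{thm}\label{thm-tower}
Let $X$ be a projective manifold with pseudo-effective tangent bundle, and let
\[
X=X_0\longrightarrow X_1\longrightarrow\cdots\longrightarrow X_N
\]
be a sequence of non-defective fibrations. If $-K_{X_N}$ is big, for instance if $X_N$ is a Fano variety or a point, then $-K_X$ is big.
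\end{thm}

For singular varieties, multiple fibers have to be taken into account. For a Mori fiber space $f\colon X\to Y$, set $\Delta_f=\sum_\Gamma(1-1/m_\Gamma)\Gamma$, where $m_\Gamma$ is the multiplicity of the fiber over the generic point of a prime divisor $\Gamma\subset Y$.

\begin{thm}\label{thm-mfs}
Let $X$ be a $\Q$-factorial klt projective variety with pseudo-effective tangent sheaf, and let $f\colon X\to Y$ be a non-defective Mori fiber space. If $-(K_Y+\Delta_f)$ is big, then $-K_X$ is big.
\end{thm}

The term $\Delta_f$ cannot be omitted. This is shown by the surface $(E\times\PP^1)/\{\pm1\}$ over $E/\{\pm1\}=\PP^1$, where $E$ is an elliptic curve.

None of these results assumes that $-K_X$ is nef or effective, or that a symmetric power of $T_X$ has a section. They are deduced from the following theorem. Recall that a class $\alpha\in N_1(X)_{\mathbb R}$ is \emph{movable} if it is non-negative on every effective divisor.

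\begin{thm}\label{thm-key}
Let $X$ be a normal $\Q$-factorial projective variety with pseudo-effective tangent sheaf, and let $\alpha$ be a movable class with $K_X\cdot\alpha=0$. Let $p\colon T^*X_{\reg}\to X_{\reg}$ be the projection. Let $D\subset T^*X_{\reg}$ be a prime divisor covered by complete rational curves, and write $D\sim p^*L$. Then $L\cdot\alpha=0$.
\end{thm}

The proof has three steps. First, from the twisted symmetric tensors on $X$, we construct a field of rational functions on $T^*X_{\reg}$ whose elements separate jets of very high order compared with their poles. Second, a Wronskian estimate shows that, if $L\cdot\alpha>0$, the Hamiltonian directions of these functions are tangent to $D$. Third, the foliation generated by these directions gives a flat connection, which forces $L\cdot\alpha=0$.

The first step uses differentiation in the parameter direction, due to Ein, K\"uchle and Lazarsfeld \cite{EKL95}, and the construction of fibrations from gaps in local positivity \cite{HK03,AI20}. The resulting field is close in spirit to the pseudo-effective reduction of \cite{Eck05,Leh14}. The second step is a version of the classical count of Weierstrass weights; jet estimates also play a central role in recent work on non-vanishing (see \cite{Jet26}). The third step is a form of the Fuchs relation.

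We do not solve Problem \ref{prob-big} completely. Our argument needs $D_\HH$ to be a divisor (see Remark \ref{rem-limit}), and the simplest case that it leaves open is the following.

\begin{ques}
Let $X$ be a $\PP^d$-bundle over a Fano manifold, with $d\geq2$. If $T_X$ is pseudo-effective, is $-K_X$ big?
\end{ques}

\section{Preliminary results}

This section contains the general facts needed in Section \ref{sec-proof}. Let $X$ be a normal $\Q$-factorial projective variety with a movable class $\alpha$. The \emph{degree} of a coherent sheaf $\mathcal E$ on $X_{\reg}$ is $\deg\mathcal E=c_1(\mathcal E)\cdot\alpha$, and similarly for divisors. Slopes and semistability refer to this degree.

\begin{thm}[{\cite[Section 4]{GKP16}}]\label{thm-tensor}
The tensor product, modulo torsion, of two semistable torsion-free sheaves is semistable.
\end{thm}

\begin{thm}[{\cite{Gab81}}]\label{thm-gabber}
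On a smooth variety, the ideal of functions vanishing on the characteristic variety of a coherent $\mathcal D$-module is closed under the Poisson bracket.
\end{thm}

\begin{lem}\label{lem-conn}
Let $U\subset X_{\reg}$ be a dense open subset such that every prime divisor in $X\setminus U$ has degree zero. Let $\mathcal E$ be a coherent sheaf on $X_{\reg}$ whose restriction to $U$ is a vector bundle with an integrable connection. Then $\deg\mathcal E=0$.
\end{lem}

\begin{proof}
Take a resolution $\widetilde X\to X$ that is an isomorphism over $X_{\reg}$, and extend $\det\mathcal E$ to $\widetilde X$. Its first Chern class vanishes in $H^2(U,\Q)$, so it is a linear combination of the classes of prime divisors in $\widetilde X\setminus U$. Push this relation forward to $X$.
\end{proof}

\begin{lem}\label{lem-descend}
Let $g\colon X\to Y$ be a fibration from a projective manifold onto a normal projective variety. If $T_X$ is pseudo-effective, then so is $T_Y$.
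\end{lem}

\begin{proof}
This is contained in \cite[Section 3]{Mat23}. Take $A$ as in Definition \ref{def-psef}, and embed $g_*A$ into $H^{\oplus m}$ with $H$ ample. A section of $\Sym^kT_X\otimes A$ gives a section of $\Sym^kT_Y\otimes g_*A$ on $Y_{\reg}$, and hence $m$ sections of $\Sym^{[k]}T_Y\otimes H$. Since $dg$ is generically surjective, the sections obtained in this way generate at a general point.
\end{proof}

\begin{lem}\label{lem-zero}
Let $u\colon C\to W$ be a morphism from a smooth projective curve to a smooth variety. There is a constant $c>0$ with the following property. If a non-zero section of a line bundle $M$ on $W$ has order $l$ at a general point of $u(C)$ and order $m$ at some point of $u(C)$, then
\[
m\leq\deg_C(u^*M)+cl.
\]
\end{lem}

\begin{proof}
The derivatives of order $l$ define a non-zero section of the bundle $u^*(\Sym^l\Omega_W\otimes M)$, which has a zero of order at least $m-l$. Embed $u^*\Omega_W$ into a direct sum of copies of a line bundle of degree $c'\geq0$. Then $m-l\leq\deg_C(u^*M)+c'l$.
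\end{proof}

\begin{lem}\label{lem-char}
Let $(Z,\sigma)$ be a smooth symplectic variety. Let $\phi\colon S\times\PP^1\to Z$ be a morphism that is non-constant on the curves $\{s\}\times\PP^1$, where $S$ is a smooth variety. Let $D$ be the closure of its image. Let $z$ be the image of a general point of $S\times\PP^1$, and let $v\in T_zZ$ be the tangent vector of the corresponding curve. Then $T_zD\subset v^\perp$.

In particular, $D\neq Z$. If $D$ is a divisor, then $T_zD=v^\perp$, and $v$ is proportional to the Hamiltonian vector field of a local equation of $D$.
\end{lem}

\begin{proof}
Contracting $\phi^*\sigma$ with a tangent vector of $S$ gives a holomorphic $1$-form on $\PP^1$, which is zero. At a general point, $d\phi$ is surjective onto $T_zD$.
\end{proof}

The last lemma of this section produces the field mentioned in the introduction. The spaces $R_j$ in it may have infinite dimension.

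\begin{lem}\label{lem-dich}
Let $M$ be a smooth affine variety of dimension $b\geq1$. Suppose that $R=\C[M]$ is the union of subspaces $R_0\subset R_1\subset\cdots$ with $R_iR_j\subset R_{i+j}$. Then one of the following holds.
\begin{itemize}
\item[(a)] For every $t>0$, there are $j\geq1$, $r\geq tj$ and $x\in M$ such that $R_j\to R/\mm_x^{r+1}$ is surjective.
\item[(b)] There is a field $\C\subset\KK'\subset\C(M)$, of transcendence degree less than $b$, over which every $R_j$ spans a finite-dimensional vector space.
\end{itemize}
\end{lem}

\begin{proof}
Choose a countable algebraically closed field $k\subset\C$ over which $M$ and all the $R_j$ are defined. Call a point of $M$ \emph{generic} if it lies on no proper subvariety defined over $k$. The group $\operatorname{Aut}(\C/k)$ acts transitively on the generic points. For a generic point $x$ and an integer $t\geq1$, let $V_t(x)$ be the common zero set of the spaces $R_j\cap\mm_x^{tj}$, $j\geq1$. These sets contain $x$ and increase with $t$, and $\dim_xV_t(x)$ does not depend on $x$. Let $e$ be its maximum over $t$.

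Suppose that $e=0$, and fix $t$. After taking powers, we find $j$ and elements of $R_j\cap\mm_x^{tj}$ that generate an $\mm_x$-primary ideal $\mathfrak a\subset\OO_{M,x}$. Choose $i\geq1$ such that $R_i\to\OO_{M,x}/\mathfrak a$ is surjective. Filtering by powers of $\mathfrak a$, we see that $R_{i+ij}$ surjects onto $\OO_{M,x}/\mathfrak a^{i}$, and hence onto $R/\mm_x^{tij}$. Since $t$ is arbitrary, (a) holds.

Suppose now that $e>0$, and fix $t$ at which the maximum is attained. We first show that
\begin{equation}\label{eq-incl}
V_t(y)\subset V_{2t}(x)\quad\text{for every generic point }y\in V_t(x).
\end{equation}
Choose a transcendence basis $z_1,\dots,z_b\in k[M]$. These functions are local coordinates at $y$, and their values at $y$ are algebraically independent over $k$. So there are $k$-derivations $\theta_i$ of $\C$ with $\theta_i(z_l(y))=\delta_{il}$. Let $h\mapsto h^{\theta_i}$ be the derivation of $R=k[M]\otimes_k\C$ given by the action on the coefficients. It maps $R_j\cap\mm_x^{a}$ into $R_j\cap\mm_x^{a-1}$. By the chain rule,
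\[
(\partial_i\partial^Ih)(y)=\theta_i\big((\partial^Ih)(y)\big)-(\partial^Ih^{\theta_i})(y).
\]
Induction on $l$ now gives $R_j\cap\mm_x^{tj+l}\subset\mm_y^{l+1}$, the case $l=0$ being the assumption on $y$. Taking $l=tj$ proves \eqref{eq-incl}.

Let $\Phi$ be an $e$-dimensional component of $V_t(x)$ through $x$. By the maximality of $e$, it is also a component of $V_{2t}(x)$. A very general point $y\in\Phi$ is generic and lies on no other component of $V_{2t}(x)$. By \eqref{eq-incl}, $\Phi$ is then the only component of $V_t(y)$ through $y$. Since generic points are conjugate, for every generic $x$ the set $V_t(x)$ has a unique component $\Phi_x$ through $x$. Moreover, $\Phi_y=\Phi_x$ for very general $y\in\Phi_x$.

Let $k_1\supset k$ be the field of definition of $\Phi_x$. After replacing $x$ with a very general point of $\Phi_x$, we may assume that $x$ is generic on $\Phi_x$ over $k_1$. The uniqueness of $\Phi_x$ gives $k_1\subset k(x)$, and this extension has transcendence degree $e$.

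Let $h_1,\dots,h_\rho\in R_j$ be defined over $k$, with $\rho>\dim R/\mm_x^{tj}$. A non-trivial linear combination of them lies in $\mm_x^{tj}$, and therefore vanishes on $\Phi_x$. As $\Phi_x$ is defined over $k_1$, some non-trivial combination with coefficients in $k_1$ vanishes on $\Phi_x$. Evaluating at $x$ and identifying $k(x)$ with $k(M)$, we find that the $h_i$ are linearly dependent over $k_1\subset k(M)$. Thus (b) holds for the subfield of $\C(M)$ generated by $\C$ and this copy of $k_1$.
\end{proof}

\section{Proof of Main Results}\label{sec-proof}

We first fix the notation and prove two propositions on the cotangent bundle. We then prove Theorem \ref{thm-key} and deduce the other results.

\begin{setup}\label{setup}
Let $X$ be a normal $\Q$-factorial projective variety of dimension $n\geq1$ with pseudo-effective tangent sheaf, and let $A$ be as in Definition \ref{def-psef}. Let $\alpha$ be a movable class with $K_X\cdot\alpha=0$. Write $T$ and $\Omega$ for the tangent and cotangent bundles of $X_{\reg}$, and put
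\[
p\colon Z=T^*X_{\reg}\longrightarrow X_{\reg},\qquad
\mathcal B=p_*\OO_Z=\bigoplus_{i\geq0}\Sym^iT .
\]
The symplectic form $\sigma$ identifies $T_Z$ with $\Omega_Z$. Since $p^*$ is an isomorphism on Picard groups, divisors and coherent sheaves on $Z$ have a degree, defined by $\deg p^*L=L\cdot\alpha$.

A torsion-free quasi-coherent sheaf on $X_{\reg}$ or $Z$ is \emph{non-positive} if all its coherent subsheaves have degree at most zero. It is \emph{neutral} if, in addition, it is coherent of degree zero.
\end{setup}

\begin{rem}\label{rem-basic}
We will use the following facts freely.
\begin{itemize}
\item[(1)] Let $\mathcal G$ be a torsion-free quotient of $T$. Since $\Sym^k\mathcal G\otimes A$ is generically generated for all $k$, the divisor $c_1(\mathcal G)$ is pseudo-effective. In particular, $-K_X$ is pseudo-effective, and if it is not big, then there is a class $\alpha\neq0$ as in Setup \ref{setup}.
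\item[(2)] By (1), $T$ is neutral. On $X_{\reg}$, neutral means semistable of degree zero. So duals and tensor products of neutral sheaves on $X_{\reg}$ are neutral, by Theorem \ref{thm-tensor}.
\item[(3)] Subsheaves, extensions and direct sums of non-positive sheaves are non-positive. Since $T_Z$ is an extension of $p^*T$ by $p^*\Omega$, the sheaf $p_*(T_Z^{\otimes r})$ is non-positive for every $r\geq0$. Applying this to determinants of subsheaves, we see that $T_Z^{\otimes r}$ is neutral. The case $r=0$ says that effective divisors on $Z$ have non-negative degree.
\item[(4)] The kernel and the image of a morphism from a neutral sheaf to a non-positive sheaf are neutral. Hence finite sums and intersections of neutral subsheaves of a non-positive sheaf are neutral. The quotient of a non-positive sheaf by a saturated neutral subsheaf is non-positive.
\item[(5)] Let $\mathcal V\subset\mathcal W$ be coherent sheaves of the same rank, with $\mathcal V$ neutral and $\mathcal W$ non-positive. Then $\mathcal W$ is neutral, and every prime divisor in the support of $\mathcal W/\mathcal V$ has degree zero.
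\end{itemize}
\end{rem}

\begin{lem}\label{lem-bracket}
Let $\mathcal G$ be a saturated neutral subsheaf of $T$ or of $T_Z$. Then the foliation $\mathcal K$ generated by $\mathcal G$ is neutral. If $\mathcal G$ is tangent to a prime divisor of positive degree, then so is $\mathcal K$.
\end{lem}

\begin{proof}
Let $\mathcal T$ denote $T$ or $T_Z$. Modulo torsion, $\mathcal G\otimes\mathcal G$ is a subsheaf of $\mathcal T^{\otimes2}$ of degree zero, so it is neutral. The Lie bracket maps it linearly to the non-positive sheaf $\mathcal T/\mathcal G$. Hence $\mathcal G+[\mathcal G,\mathcal G]$ is neutral. It is tangent to any divisor to which $\mathcal G$ is tangent. Its saturation is neutral, and agrees with it at the generic point of every prime divisor of positive degree. Repeat this until the rank stops growing.
\end{proof}

\begin{prop}\label{prop-fuchs}
Let $\mathcal K\subset T_Z$ be a neutral foliation such that $\mathcal K\to p^*T$ is generically surjective. If $\mathcal K$ is tangent to a prime divisor $D$, then $\deg D=0$.
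\end{prop}

\begin{proof}
Let $P\in H^0(Z,p^*L)$ be an equation of $D$, and put $\mathcal C=p_*(\mathcal K^\vee)$. If $\mathcal K$ has rank $r$, then $\mathcal K^\vee$ embeds into $T_Z^{\otimes(r-1)}\otimes(\det\mathcal K)^{-1}$. So $\mathcal C$ is non-positive. Locally it is a subsheaf of a free module, so the saturation of a coherent subsheaf of $\mathcal C$ is coherent.

Since $\mathcal K$ is tangent to $D$, the formula $\delta Q=P\cdot d(Q/P)|_{\mathcal K}$ defines a map
\[
\delta\colon\mathcal B\otimes L\longrightarrow\mathcal C\otimes L .
\]
It satisfies $\delta P=0$ and $\delta(gQ)=g\,\delta Q+dg\otimes Q$ for local functions $g$ on $X_{\reg}$. Here we regard $\Omega\otimes\mathcal B$ as a subsheaf of $\mathcal C$, which is possible because $p^*\Omega\to\mathcal K^\vee$ is injective.

Let $\mathcal V\subset\mathcal B$ be a saturated neutral subsheaf of smallest rank such that $P$ is a section of $\mathcal V\otimes L$. It exists because $\bigoplus_{i\leq a}\Sym^iT$ is neutral for every $a$. Let $\mathcal W$ be the saturation of $\Omega\otimes\mathcal V$ in $\mathcal C$. Then $\mathcal W$ is neutral, and $\delta$ induces a linear map $\mathcal V\to\mathcal C/\mathcal W$. Its kernel is saturated and neutral, and after twisting by $L$ it contains $P$. By the minimality of $\mathcal V$, this map is zero.

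Let $U\subset X_{\reg}$ be the open set where $\mathcal V$ is locally free and $\mathcal W=\Omega\otimes\mathcal V$. Every prime divisor outside $U$ has degree zero, and $\delta$ defines a connection $\nabla$ on $\mathcal V\otimes L$ over $U$. A local vector field $v$ on $U$ lifts to a rational section $\tilde v$ of $\mathcal K$, and $\nabla_vQ=P\cdot\tilde v(Q/P)$ for any such lift. The bracket of two lifts lies in $\mathcal K$ and lifts the bracket. Hence $\nabla$ is integrable. Lemma \ref{lem-conn} gives $\deg(\mathcal V\otimes L)=0$, and therefore $\deg L=0$.
\end{proof}

\begin{prop}\label{prop-field}
There are a field $\C\subset\KK\subset\C(Z)$ and a reduced divisor $B$ on $Z$ with the following properties.
\begin{itemize}
\item[(1)] $\C(Z)$ is algebraic over the compositum $\KK\cdot\C(X)$.
\item[(2)] For every $t>0$, there are $j\geq1$ and $r\geq tj$ such that the space $R_j=\KK\cap H^0(Z,\OO_Z(jB))$ generates the $r$-jets at some point of a smooth affine model of $\KK$.
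\end{itemize}
\end{prop}

\begin{proof}
Call a field $\C\subset\KK\subset\C(Z)$ \emph{sufficient} if it is algebraically closed in $\C(Z)$ and, for every divisor $B'$ on $Z$, the space $H^0(Z,\OO_Z(B'))$ spans a finite-dimensional $\KK$-subspace of $\C(Z)$. The field $\C(Z)$ is sufficient. Let $\KK$ be a sufficient field of smallest transcendence degree.

By pseudo-effectivity, the $\C(X)$-span of $H^0(Z,p^*A)$ contains every monomial of positive degree in the fiber coordinates of $Z$. These monomials therefore span a finite-dimensional space over $\KK\cdot\C(X)$. This proves (1), and shows that $\KK\neq\C$.

Choose a smooth affine model $M$ of $\KK$ and a reduced divisor $B$ such that $Z\setminus B\to M$ is a smooth surjective morphism. Then $\C[M]=\bigcup_jR_j$. Suppose that (2) fails. By Lemma \ref{lem-dich}, each $R_j$ spans a finite-dimensional space over a subfield $\KK'\subset\KK$ of smaller transcendence degree. We may assume that $\KK'$ is algebraically closed in $\C(Z)$. We show that $\KK'$ is sufficient, which is a contradiction.

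Fix $B'$, and let $s_1,\dots,s_\rho$ be a $\KK$-basis of the span of $H^0(Z,\OO_Z(B'))$. Write each element of $H^0(Z,\OO_Z(B'))$ as $s=\sum c_i(s)s_i$ with $c_i(s)\in\KK$. The common kernel of the $\KK$-derivations of $\C(Z)$ is $\KK$. By the Wronskian criterion for linear independence, there are products $\Theta_1,\dots,\Theta_\rho$ of such derivations with $\det(\Theta_as_i)\neq0$. By Cramer's rule, each $c_i$ is then given by a fixed differential operator with rational coefficients. So the poles of all the $c_i(s)$ are bounded by a single divisor $B''$.

Consider a component of $B''$ that is not contained in $B$. If it dominates $M$, then no element of $\KK$ has a pole along it. Otherwise some non-zero element of $\C[M]$ vanishes on it. Thus there are $j$ and $0\neq g\in\C[M]$ such that $gc_i(s)\in R_j$ for all $i$ and $s$. It follows that $H^0(Z,\OO_Z(B'))\subset\sum_ig^{-1}R_js_i$, and the right-hand side spans a finite-dimensional space over $\KK'$.
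\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-key}]
We know that $\deg D\geq0$. Assume that $\deg D>0$.

Take $\KK$ and $B$ from Proposition \ref{prop-field}, and let $b$ be the transcendence degree of $\KK$. Discard the components of $B$ along which no element of $\KK$ has a pole; this does not change the spaces $R_j$. Let $\mathcal N\subset\Omega_Z$ be the saturated subsheaf of rank $b$ spanned by $d\KK$. It is an integrable subbundle on an open set $Z^\circ$ whose complement has codimension at least two. Near each point of $Z^\circ$, there are holomorphic functions $w=(w_1,\dots,w_b)$ whose differentials form a frame of $\mathcal N$. The elements of $\KK$ are meromorphic functions of $w$. In particular, $B$ has a local equation of the form $\beta(w)$.

For each integer $t\geq1$, take $j$ and $r\geq tj$ as in Proposition \ref{prop-field} (2). Put $\rho=\binom{r+b}{b}$, and choose $h_1,\dots,h_\rho\in R_j$ that generate the $r$-jets. Consider the non-zero local holomorphic function
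\[
W=\det\big(\partial_w^I(\beta^jh_i)\big)_{|I|\leq r,\ 1\leq i\leq\rho}
=\beta^{j\rho}\det\big(\partial_w^Ih_i\big).
\]
The bundle of $r$-jets in the variables $w$ has graded pieces $\Sym^i\mathcal N$, $0\leq i\leq r$. Its determinant is the power of $\det\mathcal N$ with exponent $\binom{r+b}{b+1}=\rho r/(b+1)$. So the functions $W$ define an effective divisor
\[
G_t\sim\frac{\rho r}{b+1}\det\mathcal N+\rho jB
\]
on $Z$. We have $\deg G_t\geq0$ and $\deg\mathcal N\leq0$. Letting $t\to\infty$, we obtain $\deg\mathcal N=0$. Hence $\deg G_t=\rho j\deg B$. Since every component of $G_t$ has non-negative degree,
\begin{equation}\label{eq-upper}
\mult_DG_t\leq\rho j\,\frac{\deg B}{\deg D}.
\end{equation}

Choose a dominant morphism $S\times\PP^1\to D$ as in Lemma \ref{lem-char}, and a very general point of $S\times\PP^1$. Let $z$ be its image, let $u\colon\PP^1\to D$ be the corresponding curve, and let $v\neq0$ be its tangent vector at $z$. Then $z\in Z^\circ$, the divisor $D$ is smooth at $z$, and $z$ lies on no component of any $G_t$ other than $D$.

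\begin{claim}\label{claim-tangent}
The subspace $\mathcal N_z\subset\Omega_{Z,z}$ annihilates $v$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim-tangent}]
Suppose not. Then we can choose the functions $w$, centered at $z$, so that the branch of $u$ at $z$ maps onto the $w_1$-axis. For a multi-index $I=(I_1,\dots,I_b)$, put $|I'|=I_2+\dots+I_b$.

Fix $t$, and fix a monomial order refining the total degree. Let $\Lambda$ be the set of exponents of the smallest monomials of the non-zero elements in the span of the $\beta^jh_i$. It has exactly $\rho$ elements.

Let $s$ be such an element, with smallest monomial $w^I$. It is the local expression of a global section of $\OO_Z(jB)$, and it has order $|I|$ at $z$. If it has order $l$ at a general point of the curve $u$, then every monomial of $s$ has degree at least $l$ in $w_2,\dots,w_b$. So Lemma \ref{lem-zero} gives a constant $c\geq1$, independent of $t$, such that
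\[
|I|\leq c\,(j+|I'|)\qquad\text{for all }I\in\Lambda .
\]
For $t\geq8c$, the set $\Lambda$ is therefore disjoint from
\[
\Sigma=\Big\{I:\ \frac r4\leq|I|\leq\frac r2,\quad|I'|<\frac r{8c}\Big\}.
\]
There is $\kappa>0$, depending only on $b$ and $c$, such that $\Sigma$ has at least $\kappa\rho$ elements when $r$ is large.

Compute $W$ in a basis whose smallest monomials are distinct. Expanding the determinant gives
\[
\mult_zW\ \geq\ \sum_{I\in\Lambda}|I|-\sum_{|I|\leq r}|I|\ \geq\ \sum_{|I|\leq r,\ I\notin\Lambda}(r-|I|)\ \geq\ \frac{\kappa\rho r}2 .
\]
The middle inequality holds because $\Lambda$ and $\{I:|I|\leq r\}$ have the same number of elements. By the choice of $z$, we have $\mult_zW=\mult_DG_t$. Since $r\geq tj$, this contradicts \eqref{eq-upper} for large $t$.
\end{proof}

Let $\mathcal G\subset T_Z$ correspond to $\mathcal N$ under $\sigma$. It is saturated and neutral. By Claim \ref{claim-tangent} and Lemma \ref{lem-char}, we have $\mathcal G_z\subset v^\perp=T_zD$. So $\mathcal G$ is tangent to $D$. By Proposition \ref{prop-field} (1), the map $\mathcal N\to\Omega_{Z/X_{\reg}}$ is generically surjective. The fibers of $p$ are Lagrangian, so this says that $\mathcal G\to p^*T$ is generically surjective.

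By Lemma \ref{lem-bracket}, the foliation generated by $\mathcal G$ satisfies the assumptions of Proposition \ref{prop-fuchs}. We conclude that $\deg D=0$, a contradiction.
\end{proof}

The next two statements transfer this information back to $X$.

\begin{prop}\label{prop-neutral}
Under Setup \ref{setup}, the following hold.
\begin{itemize}
\item[(1)] If $\HH$ is a non-defective family on $X$, then $\mathcal S_\HH$ and the foliation $\mathcal F_\HH$ generated by it are neutral. Moreover, $\det(T/\mathcal F_\HH)$ is trivial on the members of $\HH$.
\item[(2)] If $f\colon X\to Y$ is a non-defective fibration, then the foliation $T_{X/Y}\subset T$ tangent to its fibers is neutral.
\end{itemize}
\end{prop}

\begin{proof}
(1) The divisor $D_\HH$ is a cone, so it has an equation $P\in H^0(\Sym^aT\otimes L)$. By Theorem \ref{thm-key}, $\deg L=0$. Let $\eta\in H^0(Z,p^*(T\otimes L))$ be the derivative of $P$ along the fibers of $p$. This is the projection of the Hamiltonian vector field of $P$. By Lemma \ref{lem-char}, the values of $\eta$ on $D_\HH$ span $\mathcal S_\HH$ at a general point of $X$.

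On a general fiber of $p$, the polynomial $P$ is reduced. Thus a directional derivative of $P$ that vanishes on $\{P=0\}$ is zero, and the values of $\eta$ on the whole fiber span the same subspace. So $\mathcal S_\HH$ is the saturation of the image of the contraction $\Sym^{a-1}\Omega\otimes L^{-1}\to T$, and it is neutral. By Lemma \ref{lem-bracket}, so is $\mathcal F_\HH$.

A general member of $\HH$ avoids the singular locus of $\mathcal F_\HH$, which has codimension at least two \cite[II.3.7]{Kol96}. It therefore lies in a leaf, and the Bott connection trivializes $T/\mathcal F_\HH$ along it.

(2) There is nothing to prove if $f$ is birational. If the general fiber is $\PP^1$, apply (1) to the family of fibers.

Suppose that $f$ is a Mori fiber space. Let $F$ be a very general fiber and $\HH_F$ a non-defective family on $F$. The normal bundle of $F_{\reg}$ is trivial, so the members of $\HH_F$ belong to a family $\HH$ on $X$, all of whose members are contracted by $f$. There are only countably many families on $X$. As $F$ is very general, the general members of $\HH_F$ are general in $\HH$, and restriction to $F$ preserves the codimension of $D_\HH$. Since $H^1(\PP^1,\OO)=0$, this restriction contains the full preimage of $D_{\HH_F}$. By Lemma \ref{lem-char}, $D_\HH\neq Z$. Hence $\HH$ is non-defective.

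It remains to show that $\mathcal F_\HH=T_{X/Y}$. By (1), the determinant of $T_{X/Y}/\mathcal F_\HH$ is trivial on the members of $\HH$. The relative Picard number is one, so this determinant is numerically trivial on the klt Fano variety $F$, and thus torsion. If the quotient had positive rank, the associated quasi-\'etale cyclic cover of $F$ would be a klt Fano variety with a non-zero reflexive form of positive degree. This is impossible, because klt Fano varieties are rationally connected \cite{Zha06}, and rationally connected klt varieties have no such forms \cite[Theorem 5.1]{GKKP11}.
\end{proof}

\begin{lem}\label{lem-nonnef}
Under Setup \ref{setup}, suppose that $X$ is smooth, and let $E\subset X$ be a prime divisor. Suppose that a very general point of $E$ lies on the image of a smooth projective curve $u\colon C\to X$ such that $u^*T$ has a quotient line bundle of negative degree on $C$. Then $E\cdot\alpha=0$.
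\end{lem}

\begin{proof}
For each $k$, choose $\rho_k=\binom{k+n-1}{n-1}$ generically independent sections of $\Sym^kT\otimes A$. Their determinant defines an effective divisor $G_k$ of degree $\rho_k\deg A$. Take a curve $u$ as in the statement through a smooth point $x\in E$ that lies on no other component of any $G_k$.

The negative quotient lifts $u$ to a curve in $\PP(T)$ on which $\OO(1)$ is negative. Let $\tilde x$ be a point of this curve over $x$. By Lemma \ref{lem-zero}, there is $0<\varepsilon<1$ such that, for large $k$, every section of $\OO(k)\otimes A$ has order at least $l=\lceil\varepsilon k\rceil$ at $\tilde x$.

Choose a local frame $e_1,\dots,e_n$ of $T$ such that the quotient $\tilde x$ kills $e_2,\dots,e_n$. In each of our sections, the coefficient of $e^I$ has order at least $l-(I_2+\dots+I_n)$ at $x$. Summing over $I$, we obtain $\mult_EG_k\geq\binom{l+n-1}n$. Thus $\binom{l+n-1}{n}\deg E\leq\rho_k\deg A$. Letting $k\to\infty$ gives $\deg E=0$.
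\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-chain}]
Let $\alpha$ be as in Setup \ref{setup}, and let $H$ be a very ample line bundle. It is enough to show that $\deg H=0$, since this forces $\alpha=0$. Let $\mathcal D=\bigcup\mathcal D_i$ be the sheaf of differential operators from $H$ to $H$, filtered by order. Each $\mathcal D_i$ is neutral as a left $\OO_X$-module.

\begin{claim}\label{claim-bol}
Let $\HH$ be a minimal non-defective family whose members have $H$-degree $e$. There is a neutral subsheaf $\mathcal A_\HH\subset\mathcal D_{e+1}$ that annihilates $H^0(X,H)$ and has the following property: over a general point of $X$, the common zeros of its symbols of order $e+1$ lie in the annihilator of $\mathcal S_\HH$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim-bol}]
Write $D=D_\HH$, and take $P$, $L$ and $\eta$ as in the proof of Proposition \ref{prop-neutral}. Fix an ample divisor for which $\HH$ has minimal degree $d$. The non-free rational curves of degree at most $d$ sweep out a constructible set whose closure $V$ is a proper subset of $X$ \cite[II.3.11]{Kol96}. Let $E$ be the sum of the divisorial components of $V$. By Lemma \ref{lem-nonnef}, $\deg E=0$. By minimality, the members of $\HH$ are birational onto their images, and they do not degenerate at points outside $V$. So the universal curve of $\HH$ is proper over $X\setminus V$.

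Consider the pairs $(u,\xi)$ with $u\in\HH$ and $\xi\in H^0(u^*\Omega)$. Let $\widehat\HH$ be the closure of the set of pairs with $u$ general, and put $\mathcal U=(\widehat\HH\times\PP^1)/\mathrm{PGL}_2$. A section $\xi$ is determined by its value at any point. Thus $\mathcal U$ is a closed subvariety of the pull-back of $Z$ to the universal curve, and $\mathcal U\to D$ is proper over $X\setminus V$. It is birational, because the lifted curve through a general point of $D$ is the integral curve of the Hamiltonian vector field of $P$. Hence it is an isomorphism over every codimension one point of $D_{\reg}$ that lies over $X\setminus V$.

On $\PP^1$, the global sections of $\OO(e)$ map isomorphically onto the $e$-jets at each point. So there is a unique operator $\OO(e)\to\Omega_{\PP^1}^{\otimes(e+1)}\otimes\OO(e)$ of order $e+1$, with symbol the identity, that kills the global sections (the classical Bol operator). Apply it to the pull-backs of local sections of $H$ to the curves of $\mathcal U$, and contract with the $(e+1)$-st power of the Hamiltonian vector field of $P$. This gives a rational section $\Theta$ of $p^*(\mathcal D_{e+1}\otimes L^{e+1})$ on $D$. Its values annihilate $H^0(X,H)$, and its symbol is $\eta^{e+1}$.

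Let $s_E$ be an equation of $E$. On the open set $\{s_E\eta\neq0\}$ of $D$, the map $D\to X$ is smooth. By the preceding paragraphs, $\Theta$ is regular there in codimension one, and hence regular there. So $(s_E\eta)^{\otimes m}\otimes\Theta$ is regular on $D$ for large $m$. It defines a morphism
\[
\mathcal D_{e+1}^\vee\longrightarrow p_*\OO_D\otimes T^{\otimes m}\otimes L',
\]
where $L'$ is a line bundle of degree zero. The sheaf $p_*\OO_D$ is torsion-free, and it is the direct sum of the quotients of $\Sym^iT$ by the neutral subsheaves $P\cdot\Sym^{i-a}T\otimes L^{-1}$. So the target is non-positive and the kernel is neutral.

Let $\mathcal A_\HH\subset\mathcal D_{e+1}$ be the annihilator of the kernel. It is neutral, and at a general point of $X$ it is spanned by the values of $\Theta$. The values of $\eta$ on $D$ span $\mathcal S_\HH$, so $\mathcal A_\HH$ has the required properties.
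\end{proof}

Put $\mathcal A=\sum_i\mathcal A_{\HH_i}$, $\mathcal J_l=\mathcal D_l\mathcal A$ and $\mathcal J=\bigcup_l\mathcal J_l$. The sheaf $\mathcal J_{l+1}/\mathcal J_l$ is a quotient of $T\otimes\mathcal J_l$, so by induction every $\mathcal J_l$ is neutral. Let $\mathcal M$ be the quotient of $\mathcal D/\mathcal J$ by its $\OO_X$-torsion. It is a $\mathcal D$-module, and it is non-zero because $\mathcal J$ annihilates $H^0(X,H)$. The image $\mathcal M_i$ of $\mathcal D_i$ in $\mathcal M$ is neutral, since $\mathcal D_i\cap\mathcal J=\mathcal D_i\cap\mathcal J_l$ for large $l$.

Over a dense open subset of $X$, the local sections of the $\mathcal S_{\HH_i}$, viewed as functions on $Z$, vanish on the characteristic variety of $\mathcal D/\mathcal J$. By Theorem \ref{thm-gabber}, so do their iterated Lie brackets. The characteristic variety therefore lies in the zero section over a dense open set, and $\mathcal M$ has finite rank.

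For large $i$, the neutral sheaves $\mathcal M_i\subset\mathcal M_{i+1}$ thus have the same rank. They are equal and locally free on an open set $U$ whose complement contains no prime divisor of positive degree. On $U$, the sheaf $\mathcal M_i$ is a $\mathcal D$-module, that is, $\mathcal M_i\otimes H^{-1}$ has an integrable connection. Lemma \ref{lem-conn} gives $\deg H=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-two}]
Let $\HH$ be a minimal non-defective family, with numerical class $\gamma$. Suppose that $-K_X$ is not big, and take $\alpha\neq0$ as in Setup \ref{setup}. By Theorem \ref{thm-chain}, $\mathcal F_\HH\neq T$. Since $K_X\cdot\gamma<0$, the classes $\alpha$ and $\gamma$ form a basis of $N_1(X)_{\mathbb R}$. By Proposition \ref{prop-neutral} (1), $\det(T/\mathcal F_\HH)$ vanishes on both. As $X$ is rationally connected, this line bundle is trivial. It then defines a non-zero holomorphic form of positive degree on $X$, a contradiction.
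\end{proof}

For the remaining proofs, note the following. If $f\colon X\to Y$ is a non-defective fibration and $\alpha\neq0$ is movable, then $f_*\alpha$ is movable and non-zero. Indeed, $-K_X+f^*H$ is big for a sufficiently ample divisor $H$ on $Y$, so $f_*\alpha\neq0$ as soon as $K_X\cdot\alpha=0$; this is the only case in which we assert and use the non-vanishing.

\begin{proof}[Proof of Theorem \ref{thm-mfs}]
Suppose that $-K_X$ is not big, and take $\alpha\neq0$ as in Setup \ref{setup}. A Mori fiber space has no exceptional divisors, and there is exactly one prime divisor over each prime divisor of $Y$. So
\[
\det(T/T_{X/Y})\sim_\Q-f^*(K_Y+\Delta_f).
\]
By Proposition \ref{prop-neutral} (2), the big divisor $-(K_Y+\Delta_f)$ has degree zero on the non-zero movable class $f_*\alpha$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-tower}]
Suppose that $-K_X$ is not big, and take $\alpha\neq0$ as in Setup \ref{setup}. Let $g_i\colon X\to X_i$ be the composite morphism, and put $\alpha_i=g_{i*}\alpha$. We show by induction that $\alpha_i\neq0$ and $K_{X_i}\cdot\alpha_i=0$. For $i=N$, this contradicts the bigness of $-K_{X_N}$.

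Assume the assertion for $i$. Write $Y=X_{i+1}$, $f\colon X_i\to Y$ and $g=g_{i+1}$. As noted above, $\alpha_{i+1}\neq0$. By Lemma \ref{lem-descend} and Proposition \ref{prop-neutral} (2), the divisor $\det(T_{X_i}/T_{X_i/Y})$ has degree zero on $\alpha_i$. It differs from $-f^*K_Y$ by a $\Q$-linear combination of prime divisors $E\subset X_i$ of two kinds: either $f(E)$ has codimension at least two, or $f(E)$ is a divisor and $E$ is a multiple component of its pull-back. It therefore suffices to prove that $E'\cdot\alpha=0$ for every component $E'$ of $g_i^*E$.

Suppose that $\Gamma=g(E')$ is a divisor. We claim that $g^{-1}(\Gamma)$ has another component dominating $\Gamma$. Otherwise the fiber of $g$ over a general point of $\Gamma$ is multiple. The general fiber of $g$ is rationally connected, by \cite{Zha06,GHS03}. By \cite{GHS03} again, $g$ has a section over a general complete intersection curve in $Y$. Since $X$ is smooth, this excludes a multiple fiber, and the claim follows.

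So either $g(E')$ has codimension at least two, or $E'$ is not the only component over the divisor $g(E')$. In both cases $E'$ is covered by curves $C$ with $E'\cdot C<0$. This is the negativity lemma for degenerate divisors, which follows from the Hodge index theorem by cutting down to a surface (see \cite[Section 2]{Lai11}). For general $C$, the map $T_X|_C\to\OO_X(E')|_C$ is non-zero. On the normalization of $C$, its image is a quotient line bundle of negative degree. Lemma \ref{lem-nonnef} gives $E'\cdot\alpha=0$, which completes the induction.
\end{proof}

\begin{rem}\label{rem-limit}
The lower bound for the Wronskian in Claim \ref{claim-tangent} does not depend on the codimension of the locus swept out by the curves. The upper bound \eqref{eq-upper} does: it uses that this locus is a divisor of positive degree. For a defective family, $D_\HH$ has codimension at least two, and we have no comparable bound for the multiplicity of $G_t$ along it. This is why Problem \ref{prob-big} remains open in the dual defective case.
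\end{rem}

\end{document}
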